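# Inter-Event Times and Avalanches of Nearly Critical ETAS Processes: Exact Exponents under Omori Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary ETAS model with branching ratio close to one, a kernel of order $t^{-1-\alpha}$, $0<\alpha<1$, and fertility index $\gamma\in(1,2]$. Its inter-event time law is governed by a nonlinear Volterra equation which, for this kernel, has been treated only approximately or numerically. We prove two-sided bounds on this law for every $(\alpha,\gamma)$ outside two boundary curves. Put $b=\alpha/(\gamma-1)$. If $b<1-\alpha$, the tail exponent is $\alpha/(1-b)$, whereas the linear theory gives $\alpha$. If $1-\alpha<b<1$, there are two power laws, whose exponents come from an equation in Gamma functions. If $b>1$, the power law is replaced by a plateau. In the middle regime we also determine the duration and size exponents of avalanches, which differ from the mean-field values. The bounds are uniform in the branching ratio and allow for undetected events.

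## 1. Introduction

The epidemic-type aftershock sequence (ETAS) model of Kagan and Knopoff (1981) and Ogata (1988) is the marked Hawkes process with intensity

$$\lambda(t)=\mu+a\sum_{t_i<t}W_i\,\varphi(t-t_i),$$

where $\mu$ is the background rate, $a<1$ is the branching ratio, the fertilities $W_i$ are i.i.d. with mean one, and $\varphi(t)\asymp(1+t)^{-1-\alpha}$ is the Omori kernel. It is the reference model of statistical seismology. Values of $a$ close to one are reported for earthquakes and also for financial order flow (Hardiman et al., 2013).

A basic observable is the time between consecutive events. Bak et al. (2002) and Corral (2004) proposed universal scaling laws for it, which were questioned by Molchan (2005) and Touati et al. (2009). Saichev and Sornette (2006, 2007) expressed its ETAS distribution through nonlinear integral equations. Their linearized theory produces a power-law term with tail exponent $\alpha$. Sornette et al. (2008) solved the nonlinear equations numerically and found significant bias in the linearization. Saichev and Sornette (2013) solved them for an exponential kernel. To our knowledge, the power laws that the nonlinear equations produce for the Omori kernel near criticality have remained unknown.

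A second observable is the avalanche, a run of events without a long pause (Beggs and Plenz, 2003). Critical finite-variance branching gives the tail exponents $1/2$ for sizes and $1$ for durations. Notarmuzi et al. (2021) studied avalanches of critical Hawkes processes and reported exponents independent of the form of the self-excitation. In a related interface model with exponential memory, Dobrinevski et al. (2013) conjectured that the mean-field exponents persist, and noted that Omori decay requires a power-law kernel.

We treat both observables through the cluster representation of Hawkes and Oakes (1974). Its hitting equation is a microscopic counterpart of the fractional Riccati equation of nearly unstable Hawkes processes (Jaisson and Rosenbaum, 2016; El Euch and Rosenbaum, 2019). Sornette (2026) obtained the decay rate $t^{-b}$ for this equation by a scaling argument. For $\gamma=2$, the corresponding constant appears in Friesen et al. (2026). Our exponents come from linearizing around this power solution, an idea used for super-Brownian motion by Mueller et al. (2017). The linearization has a Hardy potential, and Gamma-function exponents are familiar for such operators (Bogdan et al., 2019). Indicial roots are also used for the Volterra square-root process in arXiv:2612.34446.

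Our results fall into three groups.

1. *The inter-event time law.* Theorem 2.2 gives its order of magnitude in three regimes, for every background rate.
2. *Avalanche exponents.* Theorem 2.3 gives the duration and size exponents in the middle regime, together with the size–duration relation.
3. *A comparison estimate.* Both theorems rest on Proposition 3.4, which measures the effect of a change of initial data on the nonlinear equation, uniformly as $a\uparrow1$.

## 2. From the ETAS Model to Its Exponents

### 2.1 The model

**Definition 2.1 (Model).** Let $\alpha\in(0,1)$, $\gamma\in(1,2]$ and $\eta>0$.

- *Kernel.* $\varphi$ is a probability density on $(0,\infty)$ with $\varphi(t)\asymp(1+t)^{-1-\alpha}$ and $\varphi(t)=c_\varphi t^{-1-\alpha}(1+O(t^{-\eta}))$ as $t\to\infty$.
- *Marks.* Events carry i.i.d. marks $(W,R)$. The fertility satisfies $W\ge w_0>0$, $\mathbb EW=1$ and, for some $c_W>0$,
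$$\mathbb E[We^{-xW}]=1-\gamma c_Wx^{\gamma-1}(1+O(x^\eta)),\qquad x\downarrow0.\tag{2.1}$$
An event is *recorded* if $R=1$. The variable $R\in\{0,1\}$ may depend on $W$, and $\pi:=\mathbb P(R=1)>0$.
- *Dynamics.* Let $a\in[1/2,1)$ and $\mu>0$. Immigrants arrive on $\mathbb R$ as a Poisson process of rate $\mu$. The children of an event at time $s$ with fertility $W$ form a Poisson process of intensity $aW\varphi(\cdot-s)$. An event and its descendants form a *cluster*.

The Omori–Utsu kernel $\alpha c^\alpha(c+t)^{-1-\alpha}$ is covered. So are the Pareto fertilities of index $\gamma\in(1,2)$ that come from Gutenberg–Richter magnitudes. A finite moment of order greater than two gives $\gamma=2$, and $W\equiv1$ is the ordinary Hawkes process. The mark $R$ can describe a detection threshold or independent subsampling.

The letters $c,C$ and the constants in $\lesssim$, $\asymp$, $O(\cdot)$ may depend on $\varphi$ and the mark law, but not on $a$ or $\mu$.

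### 2.2 The exponent equation

Define the correlation time $L$ and the exponent $b$ by

$$L:=(1-a)^{-1/\alpha},\qquad b:=\frac{\alpha}{\gamma-1}.$$

We always take $L$ sufficiently large. There are three regimes:

$$\text{I: } b<1-\alpha,\qquad \text{II: } 1-\alpha<b<1,\qquad \text{III: } b>1 .$$

For $\beta\in(0,1)$ set

$$\Lambda(\beta):=c_\varphi\left(\int_0^1\frac{(1-z)^{-\beta}-1}{z^{1+\alpha}}\,dz-\frac1\alpha\right)=c_\varphi\frac{\Gamma(-\alpha)\Gamma(1-\beta)}{\Gamma(1-\alpha-\beta)}.$$

This function is continuous and strictly increasing, vanishes at $1-\alpha$, and tends to infinity at $1$. In regimes I and II, define $p$ by $\Lambda(p)=\gamma\max(\Lambda(b),0)$. Thus $p=1-\alpha$ in regime I. In regime II, $p$ is the unique root in $(b,1)$ of

$$\frac{\Gamma(1-p)}{\Gamma(1-\alpha-p)}=\gamma\,\frac{\Gamma(1-b)}{\Gamma(1-\alpha-b)}.\tag{2.2}$$

The exponents are

$$\omega:=\frac{1-p}{1-b},\qquad \omega_0:=\frac{\alpha+p-1}{\alpha+b-1},\qquad \kappa:=1+b-p,$$

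where the last two are used only in regime II. Since $p>b$, we have $0<\omega<1$, $\omega_0>1$ and $b<\kappa<1$.

### 2.3 Inter-event times

Let $\tau$ be the time from a typical recorded event to the next one, under the Palm distribution. An interval of length $x$ contains no recorded event with probability $e^{-\mu\Phi(x)}$, where $\Phi$ does not depend on $\mu$ (Proposition 3.1).

**Theorem 2.2 (Inter-event time law).** *There are $c,C>0$ such that the following hold for every $\mu>0$.*

*(I) In regime I, $\omega=\alpha/(1-b)$ and, for $1\le x\le cL^{1-b}$,*
$$\mathbb P(\tau>x)\asymp x^{-\omega}e^{-\mu\Phi(x)},\qquad \Phi(x)\asymp L^\alpha x^{1-\omega}.$$

*(II) In regime II,*
$$\mathbb P(\tau>x)\asymp L^{1-\alpha-p}e^{-\mu\Phi(x)}\times\begin{cases}x^{-\omega_0},& CL^{1-\alpha-b}\le x\le1,\\ x^{-\omega},&1\le x\le cL^{1-b},\end{cases}$$
*and $\Phi(x)\asymp L^{1-b}$ on both ranges.*

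*(III) In regime III, for $x\ge1$,*
$$\mathbb P(\tau>x)\asymp(1-a)e^{-\mu\Phi(x)},\qquad\Phi(x)\asymp x.$$

*Proof.* See Appendix A.5. ∎

### 2.4 Avalanches

Link two consecutive recorded events if they are at most one time unit apart. Any other fixed resolution reduces to this one by rescaling time. An *avalanche* is a maximal linked set. Its size $S$ is its number of events, and its duration $D$ is the time from its first to its last event.

Let $\rho$ be the mean number of avalanches ending per unit time. The law $\mathbf P$ of a typical avalanche is defined by requiring that those with a property $\mathcal A$ end at mean rate $\rho\,\mathbf P(\mathcal A)$.

**Theorem 2.3 (Avalanche exponents).** *Assume regime II and $\mu\le K_0L^{b-1}$. With constants also depending on $K_0$, there are $c>0$ and $A>1$ such that, for $2\le n\le cL$ and $1\le s\le cL^{\alpha+b}$,*

$$\mathbf P(D\ge n)\asymp n^{-\kappa},\qquad \mathbf P(S\ge s)\asymp s^{-\kappa/(\alpha+b)},\qquad \mathbf E[S\mid n\le D\le An]\asymp n^{\alpha+b}.$$

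*Proof.* See Appendix B. ∎

By Theorem 2.2, the condition on $\mu$ says exactly that a unit interval is empty with probability bounded below. For $\gamma=2$ it covers the scaling of Jaisson and Rosenbaum (2016) and every slower drive.

The size of an entire critical cluster has tail exponent $1/\gamma=b/(\alpha+b)$. Since $\kappa>b$, the avalanche size exponent is strictly larger.

## 3. Cluster Hitting Probabilities and Their Comparison

### 3.1 The exact Volterra equation

All functions are defined on $\mathbb R$, with $\varphi=0$ on $(-\infty,0]$. Put $f(x):=1-\mathbb Ee^{-xW}$, and let $N$ be its inverse on $[0,1)$.

Take a cluster rooted at time $-t$, and retain each recorded event independently with probability $u\in(0,1]$. Let $H_{x,u}(t)$ be the probability that a retained event lies in $[0,x]$. Write

$$H_x:=H_{x,1},\qquad\Phi(x):=\int_{\mathbb R}H_x(t)\,dt .$$

**Proposition 3.1 (Exact equations).** *The function $H=H_{x,u}$ vanishes on $(-\infty,-x)$ and satisfies*

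$$H=f(g)+u\,\mathbf 1_{[-x,0]}\,\mathbb E[Re^{-Wg}],\qquad g:=a\,\varphi*H.\tag{3.1}$$

*In particular, $H_x\ge\pi$ on $[-x,0]$ and $N(H_x)=a\,\varphi*H_x$ on $(0,\infty)$. The void probability is $V(x):=e^{-\mu\Phi(x)}$. The function $\Phi$ is concave, $\pi x\le\Phi(x)\le\pi x/(1-a)$, and, with the right derivative,*

$$\mathbb P(\tau>x)=\frac{1-a}{\pi}\,\Phi'(x)\,e^{-\mu\Phi(x)}.\tag{3.2}$$

*Proof.* See Appendix A.1. ∎

**Lemma 3.2 (Renewal density).** *Let $r_a:=\sum_{j\ge1}a^j\varphi^{*j}$. Then $r_a(t)\lesssim(1+t)^{\alpha-1}$ for $t>0$. There is $c_0\in(0,1]$ such that the reverse bound holds for $0<t\le c_0L$.*

*Proof.* See Appendix A.2. ∎

From now on $\ell:=c_0L/3$.

### 3.2 Comparison of two solutions

In regime II, solutions of the hitting equation approach a fixed multiple of $t^{-b}$ that does not depend on the window. The dependence on the window is carried by the next term, of order $t^{-p}$. The following statements quantify this.

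**Definition 3.3.** Let $1\le m\le\ell$ and $K\ge1$. An integrable function $H:\mathbb R\to[0,1]$ is *$(m,K)$-admissible* if

- $H=0$ on $(-\infty,-m)$, and $N(H)=a\,\varphi*H$ on $(0,\infty)$;
- $\int_{-m}^mH\le Km^{1-b}$, and $H(t)\le Kt^{-b}$ for $t>m$;
- in regime II, also $H(t)\ge K^{-1}t^{-b}$ for $m<t\le\ell$.

**Proposition 3.4 (Comparison).** *Assume regime I or II. Let $H\ge\widetilde H$ be $(m,K)$-admissible, with $\int_{-m}^m(H-\widetilde H)\ge K^{-1}m^{1-b}$. Then, with constants depending on $K$ but not on $m$,*

$$\int_{\mathbb R}(H-\widetilde H)\asymp m^{p-b}L^{1-p},\qquad\int_{\mathbb R}H\lesssim L^{1-b}.$$

*Proof.* See Appendix A.4. ∎

**Proposition 3.5 (Increments of $\Phi$).** *In regimes I and II,*

$$\Phi(x)-\Phi(1/2)\asymp L^{1-p}x^{1-\omega},\qquad1\le x\le\ell^{1-b}.\tag{3.3}$$

*In regime II there is $x_0\in(0,1/2]$ such that*

$$\Phi(1)-\Phi(x)\asymp L^{1-p}x^{1-\omega_0},\qquad\ell^{1-\alpha-b}\le x\le x_0,\tag{3.4}$$

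*and $\Phi(x)\asymp L^{1-b}$ for $\ell^{1-\alpha-b}\le x\le\ell^{1-b}$.*

*Proof.* See Appendix A.5. ∎

## 4. Numerical Values

The correction to the linear theory can be large. For $\alpha=1/5$ and $\gamma=4/3$, which lies in regime I, the tail exponent is $\omega=1/2$ instead of $1/5$. The table gives rounded values in regime II, obtained from (2.2). They play no role in the proofs.

| $\gamma$ | $\alpha$ | $p$ | $\omega$ | $\omega_0$ | $\kappa$ | $\kappa/(\alpha+b)$ |
|---|---|---|---|---|---|---|
| 2 | 0.60 | 0.72 | 0.71 | 1.59 | 0.88 | 0.74 |
| 2 | 0.75 | 0.88 | 0.48 | 1.26 | 0.87 | 0.58 |
| 2 | 0.90 | 0.96 | 0.37 | 1.08 | 0.94 | 0.52 |
| 1.5 | 0.40 | 0.84 | 0.79 | 1.21 | 0.96 | 0.80 |

The exponents do not depend on $\pi$, but the constants do. For a very incomplete catalogue, the power laws may therefore become visible only at large scales.

## 5. Conclusion

Near criticality, the nonlinear term in the ETAS hitting equation changes the exponent of the inter-event time law. In regime II it also gives avalanche exponents that vary continuously with the memory, even for the ordinary Hawkes process.

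Our estimates hold up to constant factors. We have not treated the boundary curves $b=1-\alpha$ and $b=1$, where we expect logarithmic corrections, nor avalanches in regimes I and III.

## References

- Bak, P., Christensen, K., Danon, L., Scanlon, T. (2002). Unified scaling law for earthquakes. *Phys. Rev. Lett.* 88, 178501.
- Beggs, J. M., Plenz, D. (2003). Neuronal avalanches in neocortical circuits. *J. Neurosci.* 23, 11167–11177.
- Bogdan, K., Grzywny, T., Jakubowski, T., Pilarczyk, D. (2019). Fractional Laplacian with Hardy potential. *Comm. Partial Differential Equations* 44, 20–50.
- *Boundary layer limits for Markovian approximations of the Volterra square-root process* (2026). arXiv:2612.34446.
- Corral, Á. (2004). Long-term clustering, scaling, and universality in the temporal occurrence of earthquakes. *Phys. Rev. Lett.* 92, 108501.
- Daley, D. J., Vere-Jones, D. (2003). *An Introduction to the Theory of Point Processes*, Vol. I. Springer.
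- Dobrinevski, A., Le Doussal, P., Wiese, K. J. (2013). Statistics of avalanches with relaxation, and Barkhausen noise: a solvable model. arXiv:1304.7219.
- El Euch, O., Rosenbaum, M. (2019). The characteristic function of rough Heston models. *Math. Finance* 29, 3–38.
- Friesen, M., Gerhold, S., Wiedermann, K. (2026). Boundary behaviour of the Volterra square-root process. arXiv:2606.07290.
- Hardiman, S. J., Bercot, N., Bouchaud, J.-P. (2013). Critical reflexivity in financial markets: a Hawkes process analysis. *Eur. Phys. J. B* 86, 442.
- Hawkes, A. G., Oakes, D. (1974). A cluster process representation of a self-exciting process. *J. Appl. Probab.* 11, 493–503.
- Jaisson, T., Rosenbaum, M. (2016). Rough fractional diffusions as scaling limits of nearly unstable heavy tailed Hawkes processes. *Ann. Appl. Probab.* 26, 2860–2882.
- Kagan, Y. Y., Knopoff, L. (1981). Stochastic synthesis of earthquake catalogs. *J. Geophys. Res.* 86, 2853–2862.
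- Last, G., Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.
- Molchan, G. (2005). Interevent time distribution in seismicity: a theoretical approach. *Pure Appl. Geophys.* 162, 1135–1150.
- Mueller, C., Mytnik, L., Perkins, E. (2017). On the boundary of the support of super-Brownian motion. *Ann. Probab.* 45, 3481–3534.
- Notarmuzi, D., Castellano, C., Flammini, A., Mazzilli, D., Radicchi, F. (2021). Percolation theory of self-exciting temporal processes. arXiv:2102.02897.
- Ogata, Y. (1988). Statistical models for earthquake occurrences and residual analysis for point processes. *J. Amer. Statist. Assoc.* 83, 9–27.
- Saichev, A., Sornette, D. (2006). "Universal" distribution of inter-earthquake times explained. arXiv:physics/0604018.
- Saichev, A., Sornette, D. (2007). Theory of earthquake recurrence times. *J. Geophys. Res.* 112, B04313.
- Saichev, A., Sornette, D. (2013). Fertility heterogeneity as a mechanism for power law distributions of recurrence times. arXiv:1211.6062.
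- Sornette, D. (2026). Critical Hawkes processes with random fertilities: stationarity in law beyond infinite mean activity. arXiv:2605.24595.
- Sornette, D., Utkin, S., Saichev, A. (2008). Nonlinear theory and tests of earthquake recurrence times. arXiv:0712.2335.
- Touati, S., Naylor, M., Main, I. (2009). Origin and nonuniversality of the earthquake interevent time distribution. *Phys. Rev. Lett.* 102, 168501.

## Appendix A. Proofs for the Inter-Event Time Law

Write $\bar\varphi(t):=\int_t^\infty\varphi$ and $e_\beta(t):=t^{-\beta}\mathbf 1_{\{t>0\}}$. We decrease $\eta$ so that $\eta<\min(1-\alpha,\gamma-1)$.

### A.1 Preliminaries and proof of Proposition 3.1

The function $f$ is increasing and concave, with $f'\le1$. Hence $N$ is convex and $N'\ge1$. By (2.1),

$$\begin{gathered}N'(y)=1+\gamma c_Wy^{\gamma-1}(1+O(y^\eta))\quad\text{on }(0,f(1)],\\ N(y)\ge y+cy^\gamma\ \text{ on }[0,1),\qquad f(x)\ge x-Cx^\gamma\ \text{ on }[0,\infty).\end{gathered}\tag{A.1}$$

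For $\beta\in(0,1)$ and $t>0$,

$$\varphi*e_\beta(t)-e_\beta(t)=\int_0^t\varphi(s)\big((t-s)^{-\beta}-t^{-\beta}\big)ds-t^{-\beta}\bar\varphi(t).$$

We have $|\varphi(s)-c_\varphi s^{-1-\alpha}|\lesssim s^{-1-\alpha-\eta}$ for all $s>0$. The substitution $s=tz$ therefore gives

$$\varphi*e_\beta(t)-e_\beta(t)=\big(\Lambda(\beta)+O(t^{-\eta})\big)t^{-\alpha-\beta}.\tag{A.2}$$

We often use the following *comparison principle*. Suppose that $w\ge0$ is bounded, vanishes on $(-\infty,s]$, and satisfies $w\le\varphi*w$ on $(s,T]$. Then $w=0$ on $(s,T]$. This is Grönwall's inequality, since $\varphi$ is bounded.

*Proof of Proposition 3.1.* Given the mark of the root, the number of children whose clusters have a retained event in $[0,x]$ is Poisson with mean $Wg(t)$. Hence
$$1-H(t)=\mathbb E\big[(1-uR\mathbf 1_{[-x,0]}(t))e^{-Wg(t)}\big],$$
which is (3.1).

The number of immigrant clusters with a recorded event in $[0,x]$ is Poisson with mean $\mu\Phi(x)$. This gives the formula for $V$. Recorded events have rate $\pi\mu/(1-a)$, which gives the upper bound on $\Phi$. The lower bound follows from $H_x\ge\pi$ on $[-x,0]$.

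The Palm–Khinchin formula (Daley and Vere-Jones, 2003, Chapter 3) reads
$$V(x)=\frac{\pi\mu}{1-a}\int_x^\infty\mathbb P(\tau>y)\,dy .$$
So $V$ is convex for every $\mu$, and $\Phi=\lim_{\mu\downarrow0}(1-V)/\mu$ is concave. Differentiation gives (3.2). ∎

### A.2 A linear estimate and proof of Lemma 3.2

In the next lemma, $p\in(0,1)$ and $1\le m\le\ell\le\infty$ are arbitrary. Put
$$\theta_\varepsilon(t):=(m/t)^\varepsilon+(t/\ell)^\varepsilon .$$

**Lemma A.1.** *Let $y\ge0$ be bounded, vanish on $(-\infty,-m)$, and satisfy $(1+U)y=\varphi*y$ on $(m,\ell]$, where*
$$U\ge0,\qquad|U(t)-\Lambda(p)t^{-\alpha}|\le K\theta_\varepsilon(t)t^{-\alpha}.$$
*Assume that $K^{-1}M\le\int_{-m}^my\le KM$, and that $y\le KM/m$ on $(m,\infty)$. Then there is $A\ge4$ such that*
$$y(t)\lesssim Mm^{p-1}t^{-p}\quad(m<t\le\ell/A),\qquad y(t)\gtrsim Mm^{p-1}t^{-p}\quad(Am\le t\le\ell/A).$$
*All constants depend only on $\varphi,p,\varepsilon,K$.*

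*Proof.* By linearity take $M=m^{1-p}$. We may assume $\varepsilon\le\eta$.

*Step 1: barriers.* Fix $0<\varepsilon_1<\varepsilon_2<\min(\varepsilon,p,1-p)$, and write $\mathcal Lz:=(1+U)z-\varphi*z$. By (A.2), for each fixed $\beta\in(0,1)$,
$$\mathcal Le_\beta=\big(\Lambda(p)-\Lambda(\beta)+O(\theta_\varepsilon)\big)t^{-\alpha-\beta}\quad\text{on }(m,\ell].$$
Put $h:=\ell^{-\varepsilon_1}e_{p-\varepsilon_1}-m^{\varepsilon_1}e_{p+\varepsilon_1}$. On $[Am,\ell/A]$ we have $\theta_\varepsilon\le A^{\varepsilon_1-\varepsilon}\theta_{\varepsilon_1}$ and $\theta_{\varepsilon_1}\le2$. Since $\Lambda$ is strictly increasing, for all large $A$,

$$\pm\mathcal L(e_p\pm h)\ge c\,\theta_{\varepsilon_1}t^{-\alpha-p}\quad\text{on }[Am,\ell/A].\tag{A.3}$$

*Step 2: upper bound.* Let $z:=(e_p+h)\mathbf 1_{\{t>2m\}}$. Then $z\asymp t^{-p}$ on $(2m,\ell]$.

Both $y$ and $|e_p+h|$ have integral $O(m^{1-p})$ over $(-\infty,2m]$. For $t\ge4m$, these parts contribute
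$$O(m^{1-p}t^{-1-\alpha})=O\big((m/t)^{1-p}t^{-\alpha-p}\big)$$
to the convolutions. As $\varepsilon_1<1-p$, (A.3) absorbs this error once $A$ is large. Hence, for every $B\ge1$,
$$\mathcal L\big(Bz-y\mathbf 1_{\{t>2m\}}\big)\ge0\quad\text{on }[Am,\ell/A].$$
Choose $B$ so that $Bz\ge y$ on $(2m,Am]\cap(0,\ell]$, using $y\le Km^{-p}$. The comparison principle gives $y\le Bz$ on $(2m,\ell/A]$. On $(m,2m]$ the claimed bound is part of the hypothesis.

*Step 3: lower bound.* Now let $z:=e_p-h-2(Am)^{\varepsilon_2}e_{p+\varepsilon_2}$. Then $z\le0$ on $(0,Am]$. By (A.3), on $[Am,\ell/A]$,
$$\mathcal Lz\le\big(-c(m/t)^{\varepsilon_1}+C(m/t)^{\varepsilon_2}\big)t^{-\alpha-p}\le C'm^{1-p}t^{-1-\alpha}.$$
The last inequality holds because the bracket is bounded, and is negative when $t/m$ is large.

On the other hand, $y_+:=y\mathbf 1_{\{t>m\}}$ satisfies
$$\mathcal Ly_+(t)=\int_{-m}^m\varphi(t-s)y(s)\,ds\gtrsim m^{1-p}t^{-1-\alpha}.$$
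By comparison, $y_+\ge c'z$ up to $\ell/A$. Finally, $z\ge t^{-p}/2$ when $t/m$ and $\ell/t$ are large. Enlarging $A$ completes the proof. ∎

*Proof of Lemma 3.2.* For $a\le1$, define $y=\mathbf 1_{[-1,0]}$ on $(-\infty,0]$ and $y=a\,\varphi*y$ on $(0,\infty)$. Then $y\le1$.

On $(0,\infty)$ we have $y=F+r_a*F$, where $F(t):=a\int_0^1\varphi(t+s)\,ds\asymp a\varphi(t)$ for $t>0$ and $F:=0$ otherwise. Hence $y\asymp r_a$ there.

Apply Lemma A.1 with $p=1-\alpha$, $m=M=1$, $\varepsilon=\alpha$, upper endpoint $L$, and $U=a^{-1}-1\le2L^{-\alpha}$. The case $a=1$, $L=\infty$ gives the upper bound for all $t$, since $r_a\le r_1$. For $a<1$ we get the lower bound on $[A,L/A]$. On $(0,A]$ use $r_a\ge a\varphi$. ∎

### A.3 A priori bounds

**Lemma A.2.** *Let $\beta:=(1+\alpha)/\gamma$ and $t>0$.*

*(i) If $b<1$, then $b<\beta<1$ and $H_x(t)\lesssim t^{-b}+x^{1/\gamma}t^{-\beta}$ for all $x>0$.*

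*(ii) If $b>1$, then $\Phi(x)\lesssim x$ for $x\ge1/2$.*

*Proof.* For a large constant $A$, set
$$y:=A(e_b+x^{1/\gamma}e_\beta)\ \text{ in case (i)},\qquad y:=\min(1,Ax^{1/\gamma}e_\beta)\ \text{ in case (ii)}.$$
Consider $t>0$ with $y(t)<1$. Then $t>1$. We claim that

$$\int_0^x\varphi(t+s)\,ds+\varphi*y(t)\le y(t)+CA^{1-\gamma}y(t)^\gamma.\tag{A.4}$$

In both cases the integral is $\lesssim xt^{-1-\alpha}\le(y(t)/A)^\gamma$.

In case (i), (A.2) gives $\varphi*y-y\lesssim t^{-\alpha}y$, and $t^{-\alpha}=t^{-b(\gamma-1)}\le(y/A)^{\gamma-1}$.

In case (ii), $\beta>1$ and $\int y\lesssim(Ax^{1/\gamma})^{1/\beta}\lesssim Ax$. Splitting the convolution at $t/2$ gives
$$\varphi*y-y\lesssim t^{-\alpha}y+t^{-1-\alpha}\int y\lesssim Axt^{-1-\alpha}=A^{1-\gamma}y^\gamma.$$
This proves (A.4).

By (A.1), the right side of (A.4) is at most $N(y(t))$ for large $A$. Since $f$ is increasing and $1$-Lipschitz, $w:=(H_x-y)^+\mathbf 1_{\{t>0\}}$ satisfies $w\le\varphi*w$. Thus $H_x\le y$ on $(0,\infty)$. In case (ii) it follows that $\Phi(x)\le x+\int y\lesssim x$. ∎

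**Lemma A.3.** *For $t>0$ we have $H_{x,u}(t)\lesssim ux(1+t)^{\alpha-1}$. In regime II there is $\delta_0\in(0,1/2]$ such that the reverse bound holds whenever*
$$0<t\le\ell,\qquad x\le1+t,\qquad ux(1+t)^{\alpha+b-1}\le\delta_0 .$$

*Proof.* By (3.1), $H\le g+u\mathbf 1_{[-x,0]}$. Iterating gives, for all $s\in\mathbb R$,

$$g(s)\le u\int_0^xr_a(s+v)\,dv.\tag{A.5}$$

The upper bound now follows from Lemma 3.2.

For the lower bound, (A.5) gives $g\lesssim ux\le\delta_0$ everywhere. So $\mathbb E[Re^{-Wg}]\ge\pi-g\ge\pi/2$ for small $\delta_0$. By (A.1),
$$H\ge a\,\varphi*H+E,\qquad E:=\tfrac\pi2u\mathbf 1_{[-x,0]}-Cg^\gamma,$$
and hence $H\ge E+r_a*E$.

At $t$, the positive part of $E$ contributes at least $c\,ux(1+t)^{\alpha-1}$, because $t+x\le c_0L$. In regime II we have $(1-\alpha)\gamma<1$. Jensen's inequality in (A.5) therefore bounds the negative contribution by
$$C(ux)^\gamma\sup_{0\le v\le x}\big(r_a^\gamma+r_a*r_a^\gamma\big)(t+v)\lesssim(ux)^\gamma(1+t)^{\alpha+(\alpha-1)\gamma}.$$
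The right side equals $ux(1+t)^{\alpha-1}\big(ux(1+t)^{\alpha+b-1}\big)^{\gamma-1}$. Taking $\delta_0$ small finishes the proof. ∎

Since $H_x$ increases with $x$, Lemma A.3 gives, in regime II,

$$H_x(t)\gtrsim(1+t)^{-b}\qquad\text{if }0<t\le\ell\text{ and }x\ge\delta_0(1+t)^{1-\alpha-b}.\tag{A.6}$$

### A.4 Proof of Proposition 3.4

Define $c_*\ge0$ by $c_Wc_*^{\gamma-1}=\max(\Lambda(b),0)$, and put $v:=c_*e_b$.

*Step 1: convergence to $v$.* We show that, for some $\varepsilon>0$, every admissible $H$ satisfies

$$|H(t)-v(t)|\lesssim\theta_\varepsilon(t)\,t^{-b},\qquad m<t\le\ell.\tag{A.7}$$

By (A.1), (A.2) and $b\gamma=\alpha+b$, for large $t$,
$$|N(v)-a\,\varphi*v|\lesssim t^{-\alpha-b}\big(t^{-b\eta}+(t/\ell)^\alpha\big).$$

Next, for some $\delta>0$ and all large $t\in(m,\ell]$, the slope of $N$ between $H(t)$ and $v(t)$ is at least
$$\sigma(t):=1+(\Lambda(b)+2\delta)t^{-\alpha}\ge1 .$$
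In regime I this holds with $2\delta=-\Lambda(b)$. In regime II put $k:=\min(K^{-1},c_*/2)$. By convexity, the slope is at least the slope between $kt^{-b}$ and $v(t)$, which is
$$1+c_W\left(\frac{c_*^\gamma-k^\gamma}{c_*-k}+o(1)\right)t^{-\alpha}.$$
The fraction is strictly larger than $c_*^{\gamma-1}$, which proves the slope bound.

Choose $0<\varepsilon<\min(\alpha,b\eta,1-b)$ with $\Lambda(b+\varepsilon)<\Lambda(b)+\delta$. Let $y:=|H-v|$. The part of $y$ on $(-\infty,m]$ has integral $O(m^{1-b})$. For $t\ge2m$ it contributes $O((m/t)^{1-b}t^{-\alpha-b})$ to $\varphi*y$. Thus, for a large constant $t_1$,
$$\sigma y\le\varphi*(y\mathbf 1_{\{t>m\}})+C\theta_\varepsilon t^{-\alpha-b}\quad\text{on }(t_1m,\ell].$$

By (A.2), and enlarging $t_1$ if needed, $z:=B\theta_\varepsilon e_b$ satisfies
$$\sigma z-\varphi*z\ge\delta B\theta_\varepsilon t^{-\alpha-b}$$
on the same range. Take $B$ so large that $\delta B\ge C$ and $z\ge y$ on $(m,t_1m]$. The comparison principle gives (A.7).

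*Step 2: the difference.* The function $d:=H-\widetilde H$ satisfies $(1+U)d=\varphi*d$ on $(0,\infty)$. Here $1+U=N'(\xi)/a$ for some $\xi(t)$ between $\widetilde H(t)$ and $H(t)$, and $\xi\le f(1)$.

We have $\gamma c_Wv^{\gamma-1}=\Lambda(p)t^{-\alpha}$ and $|\xi^{\gamma-1}-v^{\gamma-1}|\le|\xi-v|^{\gamma-1}$. So (A.1) and (A.7) give
$$|U-\Lambda(p)t^{-\alpha}|\lesssim\theta_{(\gamma-1)\varepsilon}\,t^{-\alpha}\quad\text{on }(m,\ell].$$
Lemma A.1 applies with $M=m^{1-b}$. Put $T:=\max(2m,\ell/A)$, so that $T\asymp L$. Then

$$d(t)\lesssim m^{p-b}t^{-p}\ \text{ on }(m,T],\qquad d(t)\gtrsim m^{p-b}t^{-p}\ \text{ on }[Am,\ell/A].\tag{A.8}$$

*Step 3: integration.* If $\ell/A\ge2Am$, the lower bound on $\int d$ follows from (A.8). Otherwise $m\asymp L$, and it follows from the hypothesis on $\int_{-m}^md$.

For the upper bound, (A.8) gives $\int_{-m}^Td\lesssim m^{p-b}L^{1-p}$. Integrating $d\le a\,\varphi*d$ over $(T,\infty)$ gives
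$$(1-a)\int_T^\infty d\le\int_{-m}^Td(s)\bar\varphi(T-s)\,ds\lesssim m^{p-b}T^{1-p-\alpha}.$$
Since $1-a=L^{-\alpha}$, the tail also contributes $O(m^{p-b}L^{1-p})$.

The same computation for $H$, with $b$ in place of $p$, gives $\int H\lesssim L^{1-b}$. ∎

### A.5 Proofs of Proposition 3.5 and Theorem 2.2

*Proof of Proposition 3.5.* For (3.3), take $m:=x^{1/(1-b)}$. In Lemma A.2(i),
$$x^{1/\gamma}t^{-\beta}=t^{-b}(m/t)^{\beta-b}.$$
That lemma and (A.6) show that $H_x$ and $H_{1/2}$ are $(m,K)$-admissible for a fixed $K$. Moreover,
$$\int_{-m}^m(H_x-H_{1/2})\ge\pi(x-1/2)\gtrsim m^{1-b}.$$
Proposition 3.4 gives (3.3), because $m^{p-b}=x^{1-\omega}$.

For (3.4), take $m:=x^{-1/(\alpha+b-1)}$. The same estimates show that $H_1$ and $H_x$ are admissible. By (A.6) and Lemma A.3, for $0<t\le m$,
$$H_1(t)-H_x(t)\ge(1+t)^{-b}\Big(c-C\big((1+t)/m\big)^{\alpha+b-1}\Big).$$
This is $\gtrsim(1+t)^{-b}$ when $1+t\le c'm$. If $x_0$ is small, then $c'm\ge2$, and so $\int_{-m}^m(H_1-H_x)\gtrsim m^{1-b}$. Proposition 3.4 gives (3.4), because $m^{p-b}=x^{1-\omega_0}$.

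Finally, Proposition 3.4 gives $\Phi(\ell^{1-b})\lesssim L^{1-b}$. Integrating (A.6) over $(\ell/2,\ell]$ gives $\Phi(\ell^{1-\alpha-b})\gtrsim L^{1-b}$. ∎

*Proof of Theorem 2.2.* By (3.2) it suffices to estimate $\Phi$ and $\Phi'$. For $x\ge1$ and $A>1$, concavity gives
$$\frac{\Phi(Ax)-\Phi(x)}{(A-1)x}\le\Phi'(x)\le\frac{\Phi(x)-\Phi(1/2)}{x-1/2}.$$
In regimes I and II, apply (3.3) with a large fixed $A$. Since $1-\omega>0$, this yields $\Phi'(x)\asymp L^{1-p}x^{-\omega}$ for $1\le x\le\ell^{1-b}/A$.

In regime I, (3.3) and $\Phi(1/2)\lesssim L^\alpha$ also give $\Phi(x)\asymp L^\alpha x^{1-\omega}$. This proves (I).

In regime II, for $2\ell^{1-\alpha-b}\le x\le x_0/A$, use the same lower bound on $\Phi'$ together with
$$\Phi'(x)\le\frac2x\big(\Phi(1)-\Phi(x/2)\big).$$
Since $1-\omega_0<0$, (3.4) with $A$ large yields $\Phi'(x)\asymp L^{1-p}x^{-\omega_0}$. Monotonicity of $\Phi'$ covers $[x_0/A,1]$. This proves (II).

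In regime III, concavity and Lemma A.2(ii) give
$$\pi\le\lim_{y\to\infty}\Phi(y)/y\le\Phi'(x)\le\Phi(x)/x\lesssim1 .$$
This proves (III). ∎

## Appendix B. Proofs for the Avalanche Exponents

Assume the hypotheses of Theorem 2.3, and put $\nu:=\mu L^{1-p}$. Since $\mu\Phi(1)\lesssim1$, Theorem 2.2 gives

$$\rho=\frac{\pi\mu}{1-a}\,\mathbb P(\tau>1)\asymp\nu.\tag{B.1}$$

### B.1 Conditioning on the past

Let $J(\Delta)$ be the number of recorded events in an interval $\Delta$. Let $\mathcal F_T$ be generated by all events and marks up to time $T$. Given $\mathcal F_T$, the later events form independent clusters. Their roots are Poisson, with intensity at time $T+v$ equal to
$$I_T(v):=\mu+a\sum_{t_i\le T}W_i\,\varphi(T+v-t_i).$$

For $n\ge1$ define the normalized input
$$Y(T,n):=n^{-b}\int_0^nI_T(v)\,dv .$$
Since $W\ge w_0$ and $\varphi(t)\asymp(1+t)^{-1-\alpha}$,

$$Y(T,n)\ge c_2\,n^{-\alpha-b}J(T-n,T].\tag{B.2}$$

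Also $I_T(v)\lesssim I_T(v')$ for $v'\le v$. Hence $I_T(v)\lesssim n^{b-1}Y(T,n)$ for $v\ge n/2$. Splitting at $v=n/2$ gives, for fixed $\beta\in[0,1)$ and $n\le t\le6n$,

$$\int_0^{t+1}I_T(v)(1+|t-v|)^{-\beta}dv\lesssim n^{b-\beta}Y(T,n).\tag{B.3}$$

Combining this with Lemmas A.2 and 3.2, we obtain, for the same $t$,

$$\mathbb P\big(J(T+t,T+t+1]=0\mid\mathcal F_T\big)\ge e^{-CY(T,n)},\tag{B.4}$$

$$\mathbb E\big[J(T+3n,T+5n]\mid\mathcal F_T\big]\lesssim n^{\alpha+b}Y(T,n).\tag{B.5}$$

Below, $Y:=Y(0,n)$.

### B.2 The distribution of the input

**Lemma B.1.** *Fix $\sigma>0$ and $K\ge1$. There are $K'>K$ and $c>0$ such that, for $2\le n\le cL$,*
$$\mathbb E[Ye^{-\sigma Y}]\lesssim\nu n^{p-b},\qquad\mathbb P(K\le Y\le K')\gtrsim\nu n^{p-b}.$$
*The constants may depend on $\sigma$ and $K$.*

*Proof.* Take $x:=\delta n^{1-\alpha-b}$ with $\delta$ small. Given $\mathcal F_0$, the probability that $J(n,n+x]=0$ and $J(n,n+1]>0$ is $e^{-\Xi}(1-e^{-\Xi'})$, where
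$$\Xi:=\int I_0(v)H_x(n-v)\,dv,\qquad\Xi':=\int I_0(v)(H_1-H_x)(n-v)\,dv .$$

Lemma A.3 and (B.3) give $\Xi\asymp\delta Y$. Here the range $v\in[n,n+x]$ contributes $O(xn^{b-1}Y)=O(\delta Y)$.

For $0<t\le n$ we have $H_x(t)\lesssim\delta(1+t)^{-b}$. So (A.6) and (B.3) give $\Xi'\asymp Y$. All these constants are independent of $\delta$.

Put $G(s):=\mathbb E[\min(Y,1)e^{-sY}]$. Taking expectations,
$$G(C\delta)\lesssim V(x)-V(1)\lesssim G(c\delta).$$
By (3.4) and $\mu\Phi(1)\lesssim1$, the middle term is $\asymp\delta^{1-\omega_0}\nu n^{p-b}$, provided that $n\le c_\delta L$. Hence there is $s_0>0$ such that

$$G(s)\asymp s^{1-\omega_0}\nu n^{p-b},\qquad0<s\le s_0,\quad2\le n\le c_sL,\tag{B.6}$$

with comparison constants independent of $s$.

The first claim follows from $\mathbb E[Ye^{-\sigma Y}]\lesssim G(\min(\sigma/2,s_0))$. For the second, write
$$G(s)\le e^{s_0K}G(s_0)+\mathbb P(K\le Y\le K')+e^{-sK'/2}G(s/2).$$
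Since $\omega_0>1$, (B.6) lets us choose $s$ so that the first term is at most $G(s)/4$. We then choose $K'$ so that the last term is at most $G(s)/4$. ∎

### B.3 A large input prevents pauses

Let $\mathcal H$ be the event that some interval $(s,s+1]\subset[3n,5n]$ contains no recorded event.

**Lemma B.2.** *There is $c_1>0$ such that, for $2\le n\le\ell/5$,*
$$\mathbb P(\mathcal H\mid\mathcal F_0)\lesssim e^{-cY},\qquad\mathbb P\big(J(3n,4n]\le c_1n^{\alpha+b}Y\mid\mathcal F_0\big)\le e^{-c_1Y}.$$

*Proof. Step 1: one interval.* Let $1\le n'\le\ell/5$, and let $\Delta\subset[T+2n',T+5n']$ have length $x\in[1/2,n']$. Put
$$u:=\frac{\delta_0}{6x}(n')^{1-\alpha-b}\le\frac12 .$$
Lemma A.3 applies to every root in $(T,T+n')$. It gives
$$\mathbb E\big[(1-u)^{J(\Delta)}\mid\mathcal F_T\big]\le e^{-cY(T,n')}.$$
Since $1-u\ge e^{-2u}$, Markov's inequality yields

$$\mathbb P\big(J(\Delta)\le c_1x(n')^{\alpha+b-1}Y(T,n')\mid\mathcal F_T\big)\le e^{-c_1Y(T,n')},\tag{B.7}$$

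with $c_1$ independent of $x$ and $n'$. This includes the second claim.

*Step 2: the scales.* Because $\alpha+b>1$, we can fix $Q\ge6$ with $c_1c_2Q^{\alpha+b-1}\ge2$. Let $k$ be the largest integer with $nQ^{-k}\ge1$. Put $n_j:=nQ^{-j}$ for $0\le j\le k$, and $n_{k+1}:=1/2$.

Set $s_1:=2n+n_1$ and $s_{j+1}:=s_j+4n_j$. Then $s_j\le3n$ for $j\le k+1$. Define
$$\mathcal T_0:=\{0\},\qquad\mathcal T_j:=n_j\mathbb Z\cap[s_j,5n]\quad(1\le j\le k+1).$$

For each $T\in\mathcal T_{j+1}$ there is $T'\in\mathcal T_j$ with
$$(T-n_{j+1},T]\subset[T'+2n_j,T'+5n_j].$$
For $j=0$ take $T'=0$. For $j\ge1$ take the largest multiple of $n_j$ not exceeding $T-3n_j$.

*Step 3: the union bound.* For $j\le k$, let $E_j$ be the event that $Y(T,n_j)\ge2^jY$ for all $T\in\mathcal T_j$. Let $E_{k+1}$ be the event that $J(T-1/2,T]>0$ for all $T\in\mathcal T_{k+1}$.

The event $E_0$ always holds, and $E_{k+1}$ excludes $\mathcal H$. Apply (B.7) at each $T'$, and use (B.2) and the choice of $Q$. This gives
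$$\mathbb P(E_j\setminus E_{j+1}\mid\mathcal F_0)\le|\mathcal T_{j+1}|\,e^{-c_12^jY}\lesssim Q^{j+1}e^{-c_12^jY}.$$
For $Y\ge1$, the sum over $j$ is $\lesssim e^{-c_1Y/2}$. For $Y<1$ the claim is trivial. ∎

### B.4 Proof of Theorem 2.3

Let $2\le n\le cL$ with $c$ small.

*Step 1: upper bounds.* An avalanche ending in $(4n,9n/2]$ forces $\mathcal H$. If it has $D\ge n$, then it spans $[7n/2,4n]$. There is at most one such avalanche, and it forces $J(7n/2,7n/2+1]>0$. By (B.4) and Lemmas B.2 and B.1,
$$\frac n2\,\rho\,\mathbf P(D\ge n)\lesssim\mathbb E\min(Y,e^{-cY})\lesssim\mathbb E[Ye^{-cY}]\lesssim\nu n^{p-b}.$$

An avalanche with $D\le n$ ending in $(4n,9n/2]$ lies in $(3n,5n]$. Given $\mathcal F_0$, the clusters form a Poisson process, and adding a cluster cannot create $\mathcal H$. The Mecke formula (Last and Penrose, 2017, Theorem 4.1) therefore gives
$$\mathbb E\big[J(3n,5n]\mathbf 1_{\mathcal H}\mid\mathcal F_0\big]\le\mathbb E\big[J(3n,5n]\mid\mathcal F_0\big]\,\mathbb P(\mathcal H\mid\mathcal F_0).$$
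By (B.5) and Lemmas B.2 and B.1,
$$\frac n2\,\rho\,\mathbf E[S;D\le n]\lesssim n^{\alpha+b}\,\mathbb E[Ye^{-cY}]\lesssim\nu n^{\alpha+p}.$$

Using (B.1), we conclude that

$$\mathbf P(D\ge n)\lesssim n^{-\kappa},\qquad\mathbf E[S;D\le n]\lesssim n^{\alpha+b-\kappa}.\tag{B.8}$$

*Step 2: lower bound.* Fix $K$ so large that, on $\{Y\ge K\}$, Lemma B.2 gives
$$\mathbb P\big(\mathcal H^c,\ J(3n,4n]\ge n^{\alpha+b}\mid\mathcal F_0\big)\ge\tfrac34 .$$
Take $K'$ from Lemma B.1.

The renewal identity gives $\bar\varphi+r_a*\bar\varphi\le1$ on $(0,\infty)$, where $\bar\varphi$ is restricted to the positive half-line. So a cluster rooted in $(0,5n]$ has on average at most one event after $5n$ whose parent was born by time $5n$. Hence
$$\mathbb E[Y(5n,n)\mid\mathcal F_0]\le n^{-b}\int_0^{6n}I_0(v)\,dv\lesssim Y .$$

By Markov's inequality, there is a constant $K''$ such that, on $\{K\le Y\le K'\}$, the three events
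$$\mathcal H^c,\qquad J(3n,4n]\ge n^{\alpha+b},\qquad Y(5n,n)\le K''$$
hold together with conditional probability at least $1/2$. They are $\mathcal F_{5n}$-measurable. Given them, (B.4) shows that $J(6n,6n+1]=0$ with probability at least $e^{-CK''}$.

When all this occurs, one avalanche contains every recorded event of $(3n,5n]$. It has $D\ge2n-2\ge n$ and $S\ge n^{\alpha+b}$, and it ends in $(5n-1,6n]$. Therefore
$$(n+1)\,\rho\,\mathbf P\big(D\ge n,\ S\ge n^{\alpha+b}\big)\gtrsim\mathbb P(K\le Y\le K')\gtrsim\nu n^{p-b}.$$
By (B.1),

$$\mathbf P\big(D\ge n,\ S\ge n^{\alpha+b}\big)\gtrsim n^{-\kappa}.\tag{B.9}$$

*Step 3: conclusion.* The duration estimate follows from (B.8) and (B.9). For sizes, (B.9) gives the lower bound, and (B.8) gives
$$\mathbf P(S\ge n^{\alpha+b})\le\mathbf P(D>n)+n^{-\alpha-b}\,\mathbf E[S;D\le n]\lesssim n^{-\kappa}.$$
Take $n=s^{1/(\alpha+b)}$. Bounded values of $s$ follow by monotonicity.

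Finally, by (B.8) we can fix $A$ so that $\mathbf P(D>An)$ is at most half the lower bound in (B.9), after decreasing $c$. Then
$$\mathbf P\big(n\le D\le An,\ S\ge n^{\alpha+b}\big)\gtrsim n^{-\kappa}.$$
Together with (B.8), this gives $\mathbf E[S\mid n\le D\le An]\asymp n^{\alpha+b}$. ∎
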